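\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\de{\overset{\mathrm{def}}{=}}
\def\eps{\varepsilon}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\Card{\mathrm{Card}}

\title[Last visits and the Local Limit Theorem on a strip]
{Last Visits and the Local Limit Theorem for Random Walks in a Random Environment on a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quenched Local Limit Theorem (LLT) of Dolgopyat and Goldsheid for transient diffusive random walks in random environment (RWRE) on a strip, under the original assumptions. The probability of being at a site, divided by the mean number of visits to it, is the conditional law of the time of the last visit. For a lazy walk, the characteristic function of this law obeys a Gaussian bound which does not depend on the environment. The LLT then follows from the Central Limit Theorem (CLT) for hitting times by Fourier inversion. The same argument gives the LLT for the hitting times.
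\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the probability of finding a transient RWRE at a given site at a given large time. The theory of such walks on $\mathbb Z$ began with \cite{So, KKS}. In the diffusive regime, the quenched CLT for nearest neighbour walks is due to Goldsheid \cite{G1} and Peterson \cite{P}. The quenched LLT was obtained by Leskel\"a and Stenlund \cite{LS} for walks which never step back, and by Dolgopyat and Goldsheid \cite{DG2} for nearest neighbour walks.

Bolthausen and Goldsheid \cite{BG} introduced the RWRE on a strip, a model which also covers walks on $\mathbb Z$ with bounded jumps. Its annealed CLT was proved in \cite{R}, and the quenched CLT for its hitting times in \cite{G2}. The quenched LLT on a strip is the main result of \cite{DG3}. For recurrent and for multidimensional walks, which we do not consider, see \cite{DG4} and \cite{BCR}.

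The proof in \cite{DG3}, the only one known to us, has three parts. First, the walk is conditioned on the points at which it enters the layers. The LLT of Davis and McDonald \cite{DM} and a CLT in this enlarged environment give a conditional LLT for hitting times. The conditioning is then removed with the help of a second CLT and a bound on concentration functions. Next, one passes from hitting times to the position. Here the exceptional events must have probability $o(n^{-1/2})$, and the tail and backtracking estimates of \cite{DG1} are used. Finally, the mean hitting times are shown to be locally linear, by a block approximation which relies on the stability of a nonlinear matrix recursion.

Our aim is to prove the same theorem more simply. Let $\xi_n$ be the walk, $z$ a site in layer $k$, and $\rho_z$ the mean number of visits to $z$. We use two observations.
\begin{itemize}
\item[(I)] The function $n\mapsto\Prob_\omega(\xi_n=z)/\rho_z$ is \emph{exactly} the law of the time of the last visit to $z$, given that $z$ is visited.
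\item[(II)] This time contains at least $k$ independent geometric holding times. Hence its characteristic function at $s\in[-\pi,\pi]$ has modulus at most $e^{-cks^2}$.
\end{itemize}
They reduce the LLT to the weak convergence of the last visit time, and for weak convergence errors of probability $o(1)$ are harmless. This replaces the first two parts of the original proof. For the third part we use a truncation and Burkholder's inequality.

From the theory of RWRE we need only the basic results of \cite{BG}, on which the statement itself depends, and the ordinary CLT for hitting times from \cite{G2}. So that no work is left inside the latter citation, we reprove that CLT in a short appendix. No statement from \cite{DG1, DG2, DG3} is used.

The ingredients have a history. Observation (I) is the classical last exit decomposition. For walks which never step back it becomes the identity between positions and hitting times from which \cite{LS} starts. Upgrading a CLT to an LLT by extracting an i.i.d.\ component is the idea of \cite{DM, PP}, and our Fourier step is that of Gnedenko's theorem. The martingale decompositions go back to Gordin \cite{Go}, and the maximal inequality in Section \ref{ScMean} follows Wu \cite{W}. The use of a layer at distance $\ln^2k$ behind the target and the final change of variables are taken from \cite{DG2, DG3}. What we add is the combination of (I) and (II) for a walk which can backtrack and can miss sites.

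Section \ref{ScModel} describes the model and states the results. Section \ref{ScPrel} contains (I), (II) and some moment bounds. Mean hitting times are studied in Section \ref{ScMean}. We prove the LLT for hitting and last visit times in Section \ref{ScTime}, and restate it as the LLT for the position in Section \ref{ScPos}.

\section{RWRE on a strip: the model and the results.}\label{ScModel}

\subsection{The model.}
The strip $\mathbb Z\times\{1,\dots,m\}$ is the union of the layers $L_n=\{n\}\times\{1,\dots,m\}$. An environment is a sequence $\omega=(\omega_n)_{n\in\mathbb Z}$, where $\omega_n=(P_n,Q_n,R_n)$ consists of three non-negative $m\times m$ matrices whose sum is stochastic. The walk $\xi_t=(X_t,Y_t)$ jumps from $(n,i)$ to $(n+1,j)$, $(n-1,j)$ and $(n,j)$ with probabilities $P_n(i,j)$, $Q_n(i,j)$ and $R_n(i,j)$ respectively.

We write $\Prob_{\omega,w}$ and $\EXP_{\omega,w}$ for the law and expectation of the walk started at $w$. The index $w$ is omitted when it equals a site $z_0\in L_0$, fixed once and for all. The symbols $\bP$ and $\bE$ refer to the environment. For a column vector $f$ put $|f|=\max_i|f(i)|$. The corresponding matrix norm is $\|\cdot\|$, and $\|f\|_p=(\bE|f|^p)^{1/p}$. The column of ones is $\one$.

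As in \cite{DG3}, we assume that
\begin{equation}\label{C1}
\text{the triples $\omega_n$ are i.i.d.,}
\end{equation}
and that there are $\eps,\kappa>0$ such that almost surely, for all $i,j$,
\begin{gather}
\|R_n\|<1-\eps,\quad ((I-R_n)^{-1}P_n)(i,j)>\eps,\quad ((I-R_n)^{-1}Q_n)(i,j)>\eps,\label{C2}\\
R_n(i,i)\ge\kappa.\label{C3}
\end{gather}
Let $T_n=\inf\{t\ge0: X_t=n\}$ and write $\xi_{T_n}=(n,J_n)$. Put
\[
\tau_n\de T_{n+1}-T_n,\qquad S_k\de\EXP_\omega T_k,\qquad \rho_z\de\sum_{n\ge0}\Prob_\omega(\xi_n=z).
\]

\subsection{Known facts.}
\begin{theorem}[\cite{BG}]\label{ThBG}
Assume \eqref{C1} and \eqref{C2}. Almost surely there is a unique sequence of stochastic matrices $\zeta_n$ such that
\[
\zeta_n=U_nP_n,\qquad\text{where}\quad U_n\de(I-R_n-Q_n\zeta_{n-1})^{-1}.
\]
The matrix $\zeta_n$ depends only on $(\omega_j)_{j\le n}$. Let $A_n\de U_nQ_n$. If the Lyapunov exponent $\lambda=\lim n^{-1}\ln\|A_n\cdots A_1\|$ is negative, then for a.e.\ $\omega$ we have $X_t\to+\infty$ almost surely from every starting site, and
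\[
\zeta_n(i,j)=\Prob_{\omega,(n,i)}(J_{n+1}=j).
\]
\end{theorem}

Since $U_n\ge(I-R_n)^{-1}$, condition \eqref{C2} gives
\begin{equation}\label{Doeblin}
\zeta_n(i,j)\ge\eps.
\end{equation}
The transient diffusive regime is defined by the condition
\begin{equation}\label{C4}
r(2)\de\limsup_{n\to\infty}\left(\bE\|A_n\cdots A_1\|^2\right)^{1/n}<1.
\end{equation}
It implies $\lambda<0$ by Jensen's inequality.

\begin{theorem}[\cite{G2}; see also Appendix \ref{ApCLT}]\label{ThCLT}
Assume \eqref{C1}, \eqref{C2} and \eqref{C4}. There is a constant $\sigma\ge0$ such that for a.e.\ $\omega$ the law of $(T_k-S_k)/\sqrt k$ under $\Prob_\omega$ converges to $\mathcal N(0,\sigma^2)$.
\end{theorem}

\subsection{Local Limit Theorems.}
We first state the LLT with the Gaussian written in the time variable.

\begin{theorem}\label{ThTime}
Assume \eqref{C1}--\eqref{C3} and \eqref{C4}. Then $\sigma>0$. For a.e.\ $\omega$, as $k\to\infty$, uniformly in $n\ge0$ and $z\in L_k$,
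\begin{align}
\sigma\sqrt{2\pi k}\;\Prob_\omega(T_k=n)&=\exp\left[-\frac{(n-S_k)^2}{2\sigma^2k}\right]+o(1),\label{LLTHit}\\
\sigma\sqrt{2\pi k}\;\frac{\Prob_\omega(\xi_n=z)}{\rho_z}&=\exp\left[-\frac{(n-S_k)^2}{2\sigma^2k}\right]+o(1).\label{LLTLast}
\end{align}
\end{theorem}

Relation \eqref{LLTHit} is the LLT for hitting times of \cite{DG3}. Here it is a by-product, and only \eqref{LLTLast} is used later. To state the main theorem, set
\begin{equation}\label{Defa}
b_n\de\min\{k\ge0: S_k\ge n\},\qquad a\de\lim_{k\to\infty}\bE\sum_{z\in L_k}\rho_z .
\end{equation}
The existence of this limit is checked in Section \ref{ScMean}.

\begin{theorem}[Quenched LLT, \cite{DG3}]\label{ThMain}
Assume \eqref{C1}--\eqref{C3} and \eqref{C4}, and let $D=\sigma a^{-3/2}$. Then $D>0$, and for a.e.\ $\omega$ and every $K>0$
\[
\lim_{n\to\infty}\ \max_{\substack{|k-b_n|\le K\sqrt n\\ 1\le i\le m}}
\left|\frac{\sqrt{2\pi n}\,Da}{\rho_{(k,i)}}\exp\left[\frac{(k-b_n)^2}{2D^2n}\right]\Prob_\omega(\xi_n=(k,i))-1\right|=0.
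\]
\end{theorem}

\begin{remark}
In \cite{DG3} the constant $a$ is written without a limit. It is identified there with the mean time needed to cross a layer from the stationary entrance law $y_0$, defined below. We show in Section \ref{ScMean} that \eqref{Defa} is the same constant, and that no limit is needed if the initial law is $y_0$. Our proofs apply without change to any initial law on $L_0$.
\end{remark}

\section{Preliminaries.}\label{ScPrel}

From now on the assumptions of Theorem \ref{ThMain} are in force. The constants $C$ and $\theta\in[1-\eps,1)$ are non-random, and $C$ may change from line to line.

\subsection{The last visit.}
Let $z\in L_k$ with $k\ge1$, and let $V_z$ be the event that $z$ is visited. On $V_z$ let $\Lambda_z$ be the time of the last visit to $z$, which is finite by transience. By \eqref{Doeblin},
\begin{equation}\label{Visit}
\Prob_\omega(V_z)\ge\Prob_\omega(\xi_{T_k}=z)\ge\eps.
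\end{equation}

\begin{lemma}\label{LmLast}
For all $n\ge0$ we have $\Prob_\omega(\xi_n=z)=\rho_z\,\Prob_\omega(\Lambda_z=n\mid V_z)$.
\end{lemma}

\begin{proof}
Let $\gamma_z$ be the probability that the walk started at $z$ never returns there. By the Markov property,
\[
\Prob_\omega(V_z,\ \Lambda_z=n)=\Prob_\omega(\xi_n=z)\,\gamma_z.
\]
Summation over $n$ gives $\Prob_\omega(V_z)=\rho_z\gamma_z$. Divide the first identity by the second.
\end{proof}

\begin{lemma}\label{LmFourier}
There is $c=c(\kappa)>0$ such that for $|s|\le\pi$
\[
\left|\EXP_\omega e^{\ii sT_k}\right|\le e^{-cks^2},\qquad
\left|\EXP_\omega\left(e^{\ii s\Lambda_z}\mid V_z\right)\right|\le e^{-cks^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{C3}, the transition kernel of $\xi$ equals $\kappa I+(1-\kappa)\Pi'$, where $\Pi'$ is again a Markov kernel which moves by at most one layer. Let $\xi'$ be the chain with kernel $\Pi'$ started at $z_0$. We can realize $\xi$ by waiting $\Gamma_j$ units of time at $\xi'_j$ for $j=0,1,\dots$, where the $\Gamma_j$ are independent of each other and of $\xi'$, and take the value $n\ge1$ with probability $(1-\kappa)\kappa^{n-1}$. For $|s|\le\pi$,
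\[
\left|\EXP_\omega e^{\ii s\Gamma_0}\right|^2=\left(1+\frac{2\kappa(1-\cos s)}{(1-\kappa)^2}\right)^{-1}\le e^{-2cs^2}.
\]
The event $V_z$ is determined by $\xi'$. Let $T'_k$ and $\Lambda'_z$ be the hitting and last visit times of $\xi'$. Both are at least $k$, and
\[
T_k=\Gamma_0+\dots+\Gamma_{T'_k-1},\qquad \Lambda_z+1=\Gamma_0+\dots+\Gamma_{\Lambda'_z}.
\]
Given $\xi'$, each sum consists of at least $k$ independent copies of $\Gamma_0$. So the bounds hold conditionally on $\xi'$, and it remains to average.
\end{proof}

\subsection{Entrance points.}
By \eqref{Doeblin}, each $\zeta_n$ contracts the oscillation $\max f-\min f$ of a column vector $f$ by the factor $1-\eps$. Hence, for probability row vectors $\mu,\mu'$, for $f\ge0$ and for $j\le n$,
\begin{equation}\label{Mix}
|(\mu-\mu')\zeta_j\cdots\zeta_{n-1}f|\le\theta^{n-j}|f|.
\end{equation}
In particular, $y_n\de\lim_{j\to-\infty}\mu\zeta_j\cdots\zeta_{n-1}$ exists and does not depend on $\mu$. The probability vectors $y_n$ form a stationary sequence, with $y_{n+1}=y_n\zeta_n$ and $y_n(i)\ge\eps$.

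\subsection{Occupation times and backtracking.}
For $j\le n$ define column vectors $g_{n,j}$ and $u_n$ by
\[
g_{n,j}(i)=\EXP_{\omega,(n,i)}\Card\{t<T_{n+1}:X_t=j\},\qquad u_n(i)=\EXP_{\omega,(n,i)}T_{n+1}.
\]
Thus $u_n=\sum_{j\le n}g_{n,j}$. For $l\ge1$ put $\beta_{n,l}=\max_i\Prob_{\omega,(n,i)}(T_{n-l}<\infty)$.

\begin{lemma}\label{LmMom}
There are $q>2$, $C$ and $\theta$ such that

\emph{(a)} $\|g_{n,j}\|_q\le C\theta^{n-j}$ and $\|u_n\|_q\le C$;

\emph{(b)} $\bE\beta_{n,l}\le C\theta^l$;

\emph{(c)} $\bE\max_i\EXP_{\omega,(0,i)}T_1^2\le C$.
\end{lemma}

\begin{proof}
(a) Start the walk in $L_n$. Its successive visits to $L_n$ before $T_{n+1}$ have the substochastic transition matrix $R_n+Q_n\zeta_{n-1}$. So $U_n$ is the matrix of mean numbers of these visits, and $A_n=U_nQ_n$ is the matrix of mean numbers of jumps from $L_n$ to the sites of $L_{n-1}$ before $T_{n+1}$. Each such jump starts an excursion which ends on the return to $L_n$. Therefore $g_{n,n}=U_n\one$ and $g_{n,j}=A_ng_{n-1,j}$ for $j<n$. We obtain the formula, known from \cite{G2, DG1},
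\[
g_{n,j}=A_n\cdots A_{j+1}U_j\one.
\]
By \eqref{C2}, an uninterrupted stay in $L_n$ has mean length at most $1/\eps$ and ends with a jump to $L_{n+1}$ with probability at least $\eps$. Hence $\|A_n\|\le\|U_n\|\le\eps^{-2}$, and
\[
\bE|g_{n,j}|^q\le\eps^{-2q}\,\eps^{-2(q-2)(n-j)}\,\bE\|A_n\cdots A_{j+1}\|^2 .
\]
Choose $q>2$ with $\eps^{-2(q-2)}r(2)<1$. This gives the first bound, and summation over $j$ gives the second.

(b) The probability of visiting $L_{n-l}$ is at most the mean number of visits. Cutting the path at the times $T_j$, $j\ge n$, we get $\beta_{n,l}\le\sum_{j\ge n}|g_{j,n-l}|$. Now use (a).

(c) Since $T_1^2\le2\sum_{t<T_1}(T_1-t)$, the Markov property gives
\[
\EXP_{\omega,(0,i)}T_1^2\le2\sum_{j\le0}|g_{0,j}|\,(|u_j|+\dots+|u_0|).
\]
By (a) and the Cauchy--Schwarz inequality, the mean of the right hand side is at most $C\sum_{l\ge0}(l+1)\theta^l$.
\end{proof}

\section{Mean hitting times.}\label{ScMean}

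Let $\cF_n$ be the $\sigma$-algebra generated by $(\omega_j)_{j\le n}$, and put $a_n\de y_nu_n$. This sequence is stationary, $a_n$ is $\cF_n$-measurable, $a_n\ge1$, and $\|a_n\|_q\le C$. By \eqref{Mix},
\begin{equation}\label{Forget}
|\EXP_{\omega,w}\tau_n-a_n|\le\theta^{n-j}|u_n|\qquad\text{for }w\in L_j,\ j\le n.
\end{equation}
The series $\sum_{n\ge0}\theta^n|u_n|$ has finite mean, so almost surely
\begin{equation}\label{Sk}
S_k=a_0+\dots+a_{k-1}+O(1).
\end{equation}

Let us check that $a=\bE a_0$. If $\mu_n$ is the law of $J_n$ under $\Prob_\omega$, then for $k\ge0$
\[
\sum_{z\in L_k}\rho_z=\sum_{n\ge k}\mu_ng_{n,k}.
\]
By \eqref{Mix} and Lemma \ref{LmMom}(a), replacing $\mu_n$ by $y_n$ changes the mean of this sum by $O(\theta^k)$. (For the initial law $y_0$ we have $\mu_n=y_n$.) By stationarity,
\[
\bE\sum_{n\ge k}y_ng_{n,k}=\bE\sum_{j\le0}y_0g_{0,j}=\bE a_0,
\]
as claimed.

\begin{lemma}\label{LmLin}
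Almost surely $S_k/k\to a$ and, for every $K>0$,
\[
\max_{|l|\le K\sqrt k}|S_{k+l}-S_k-la|=o(\sqrt k).
\]
\end{lemma}

\begin{proof}
For $l\ge1$, the truncated mean $\tilde a\de\EXP_{\omega,(-l,1)}(\tau_0;\,T_1<T_{-2l})$ depends only on the $\omega_j$ with $-2l<j\le0$. It is therefore independent of $\cF_{-2l}$. By \eqref{Forget},
\[
|a_0-\tilde a|\le\theta^l|u_0|+\EXP_{\omega,(-l,1)}(\tau_0;\,T_{-2l}<\infty).
\]
The Cauchy--Schwarz inequality and Lemma \ref{LmMom} now give
\[
\|\bE(a_0|\cF_{-2l})-a\|_1\le2\|a_0-\tilde a\|_1\le C\theta^{l/2}.
\]
Fix $p\in(2,q)$. Interpolating between this bound and $\|a_0\|_q\le C$, we see that the non-increasing sequence $\delta_l\de\|\bE(a_0|\cF_{-l})-a\|_p$ decays exponentially. Thus, in $L^p$,
\[
a_j-a=\sum_{l\ge0}d_{j,l},\qquad d_{j,l}\de\bE(a_j|\cF_{j-l})-\bE(a_j|\cF_{j-l-1}).
\]
For fixed $l$, the $d_{j,l}$ are martingale differences in $j$, and $\|d_{j,l}\|_p\le2\delta_l$.

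By the inequalities of Doob and Burkholder \cite[Chapter 2]{HH}, any martingale differences $d_j$ satisfy
\[
\Big\|\max_{k\le N}|d_1+\dots+d_k|\Big\|_p\le C_p\sqrt N\,\max_j\|d_j\|_p .
\]
Apply this for each $l$ and sum over $l$. We find that
\[
H_\nu\de\max_{\nu^2\le k\le(\nu+1)^2}\Big|\sum_{\nu^2\le j<k}(a_j-a)\Big|
\quad\text{satisfies}\quad\|H_\nu\|_p\le C\sqrt\nu\quad(\nu\ge1).
\]
Hence $\bE\sum_\nu(H_\nu/\nu)^p\le C\sum_\nu\nu^{-p/2}<\infty$, and $H_\nu=o(\nu)$ almost surely.

Summing over $\nu\le\sqrt k$ and using \eqref{Sk}, we get $S_k=ak+o(k)$. The interval $[k-K\sqrt k,k+K\sqrt k]$ meets a bounded number of the blocks $[\nu^2,(\nu+1)^2]$, all of which have $\nu\sim\sqrt k$. Together with \eqref{Sk}, this proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{ThTime}.}\label{ScTime}

\subsection{The CLT for the last visit.}
Let $z\in L_k$ with $k$ large, and put $\ell=\lceil\ln^2k\rceil$ and $T^\pm=T_{k\pm\ell}$. By Lemma \ref{LmMom}(b), $\sum_k\bE\beta_{k+\ell,\ell}<\infty$. This and Lemma \ref{LmLin} show that almost surely
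\begin{equation}\label{Small}
\beta_{k+\ell,\ell}\to0,\qquad \EXP_\omega(T^+-T^-)=o(\sqrt k).
\end{equation}
Fix $\omega$ for which \eqref{Small} and the conclusions of Theorems \ref{ThBG} and \ref{ThCLT} hold. Fix $t\in\mathbb R$, and set $s=t/\sqrt k$ and $Z=e^{\ii sT^-}$.

We always have $T^-\le T_k\le T^+$. On $V_z$ we also have $T^-\le\Lambda_z\le T^+$, unless the walk returns to $L_k$ after $T^+$. Such a return has probability at most $\beta_{k+\ell,\ell}$. Using \eqref{Visit}, we get
\begin{align*}
\left|\EXP_\omega\left(e^{\ii sT_k}-Z\right)\right|&\le|s|\,\EXP_\omega(T^+-T^-),\\
\left|\EXP_\omega\left(e^{\ii s\Lambda_z}-Z\mid V_z\right)\right|&\le\eps^{-1}\left(|s|\,\EXP_\omega(T^+-T^-)+2\beta_{k+\ell,\ell}\right).
\end{align*}
Next, let $f(j)=\Prob_{\omega,(k,j)}(V_z)$. The site $z$ cannot be visited before $T_k$. So the conditional probability of $V_z$ given the path up to time $T^-$ is $(\zeta_{k-\ell}\cdots\zeta_{k-1}f)(J_{k-\ell})$. By \eqref{Mix}, it differs from $\Prob_\omega(V_z)$ by at most $\theta^\ell$. Since $Z$ is determined by that part of the path,
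\[
\left|\EXP_\omega(Z\mid V_z)-\EXP_\omega Z\right|\le\eps^{-1}\theta^\ell.
\]
Adding the three inequalities and using \eqref{Small}, we obtain
\begin{equation}\label{Compare}
\max_{z\in L_k}\left|\EXP_\omega\left(e^{\ii t\Lambda_z/\sqrt k}\mid V_z\right)-\EXP_\omega e^{\ii tT_k/\sqrt k}\right|\to0 .
\end{equation}

\subsection{Fourier inversion.}
Let $p_k(\cdot)$ be either the law of $T_k$, or the law of $\Lambda_{(k,i)}$ given $V_{(k,i)}$ for a fixed $i\in\{1,\dots,m\}$. Put
\[
\varphi_k(t)=\sum_np_k(n)\,e^{\ii t(n-S_k)/\sqrt k}.
\]
By Theorem \ref{ThCLT} and \eqref{Compare}, $\varphi_k(t)\to e^{-\sigma^2t^2/2}$ for every $t$. By Lemma \ref{LmFourier}, $|\varphi_k(t)|\le e^{-ct^2}$ for $|t|\le\pi\sqrt k$. In particular $\sigma^2\ge2c>0$. The inversion formula gives
\begin{multline*}
\sup_n\left|\sqrt k\,p_k(n)-\frac1{\sigma\sqrt{2\pi}}\exp\left[-\frac{(n-S_k)^2}{2\sigma^2k}\right]\right|\\
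\le\frac1{2\pi}\int_{\mathbb R}\left|\varphi_k(t)1_{\{|t|\le\pi\sqrt k\}}-e^{-\sigma^2t^2/2}\right|dt,
\end{multline*}
and the integral tends to $0$ by dominated convergence. The first choice of $p_k$ yields \eqref{LLTHit}. By Lemma \ref{LmLast}, the other $m$ choices yield \eqref{LLTLast}. \qed

\section{LLT for the position of the walk.}\label{ScPos}

\begin{proof}[Proof of Theorem \ref{ThMain}]
We have $D>0$ because $\sigma>0$ and $1\le a<\infty$. Since $S_k/k\to a$, we have $b_n\sim n/a$. By definition $S_{b_n-1}<n\le S_{b_n}$, so Lemma \ref{LmLin} gives $S_{b_n}=n+o(\sqrt n)$. By the same lemma, uniformly for $|k-b_n|\le K\sqrt n$,
\[
S_k-n=a(k-b_n)+o(\sqrt n),\qquad \sigma\sqrt k\sim\sigma\sqrt{n/a}=Da\sqrt n .
\]
Substitution into \eqref{LLTLast} shows that, uniformly in these $k$ and in $i$,
\[
\sqrt{2\pi n}\,Da\;\frac{\Prob_\omega(\xi_n=(k,i))}{\rho_{(k,i)}}=\exp\left[-\frac{(k-b_n)^2}{2D^2n}\right]+o(1).
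\]
The exponential is at least $e^{-K^2/(2D^2)}$, so we may divide by it.
\end{proof}

\appendix

\section{The CLT for hitting times.}\label{ApCLT}

A reader who accepts Theorem \ref{ThCLT} from \cite{G2} may skip this appendix. It uses only \eqref{Mix}, Lemma \ref{LmMom}, \eqref{Forget} and \eqref{Sk}, none of which depends on that theorem.

\begin{proof}[Proof of Theorem \ref{ThCLT}]
Put $h_n(i)=\sum_{j\ge n}(\EXP_{\omega,(n,i)}\tau_j-a_j)$. By \eqref{Forget} and Lemma \ref{LmMom}(a), the vectors $h_n$ form a stationary sequence with $\|h_n\|_2<\infty$. Hence $|h_n|=o(\sqrt n)$ almost surely, by the Borel--Cantelli lemma. Let $\cG_n$ be generated by the path up to time $T_n$. Since $h_n=u_n-a_n\one+\zeta_nh_{n+1}$, the $\cG_{n+1}$-measurable variables
\[
\Delta_n\de\tau_n-a_n+h_{n+1}(J_{n+1})-h_n(J_n)
\]
satisfy $\EXP_\omega(\Delta_n|\cG_n)=0$. By \eqref{Sk}, $T_k-S_k=\sum_{n<k}\Delta_n+o(\sqrt k)$.

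Let $\cT$ be the shift of environments. The Markov chain $(\cT^n\omega,J_n)$ preserves the probability measure $\mathbf M(d\omega,i)=y_0(i)\bP(d\omega)$, which is equivalent to the product of $\bP$ and the counting measure. This chain is ergodic. Indeed, a bounded harmonic function, viewed as a vector $F(\omega)$, satisfies $F(\omega)=\zeta_0\cdots\zeta_{n-1}F(\cT^n\omega)$ almost surely for all $n$. By \eqref{Mix} its components are equal. Then $F=F\circ\cT$, so $F$ is constant.

For $N=0,1,\dots$ let $v_N(\omega,i)=\EXP_{\omega,(0,i)}(\Delta_0^2;\,|\Delta_0|\ge N)$. By Lemma \ref{LmMom}(c), $\sigma^2\de\int v_0\,d\mathbf M$ is finite, and so $\int v_N\,d\mathbf M\to0$ as $N\to\infty$. By the ergodic theorem, for a.e.\ $\omega$, almost surely from every starting site in $L_0$, and for all $N$,
\[
\frac1k\sum_{n<k}\EXP_\omega\left(\Delta_n^2\,1_{\{|\Delta_n|\ge N\}}\,\middle|\,\cG_n\right)
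=\frac1k\sum_{n<k}v_N(\cT^n\omega,J_n)\to\int v_N\,d\mathbf M .
\]
Thus the left hand side tends to $\sigma^2$ for $N=0$, and it tends to $0$ if $N$ is replaced by $\delta\sqrt k$ with any $\delta>0$. These are the two hypotheses of the martingale CLT \cite[Corollary 3.1]{HH}. Its conclusion is that $k^{-1/2}\sum_{n<k}\Delta_n$ converges in law under $\Prob_\omega$ to $\mathcal N(0,\sigma^2)$.
\end{proof}

\end{document}
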